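\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,float}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=0.2em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
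\newcommand{\fM}{\mathfrak M}
\newcommand{\hD}{\widehat D}
\newcommand{\hm}{\widehat{\mathfrak m}}

\title[The almost strong Skolem property]
{The Almost Strong Skolem Property Forces\\ Analytic Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \((D,\m)\) be a one-dimensional Noetherian local domain with finite
residue field. We prove that the finitely generated unitary ideals of
\(\Int(D)\) are determined by their values if and only if
\[
 \hD\ \text{is a domain}.
\]
This settles the case left open by Cahen and Chabert and completes the
classification of the Noetherian domains with the almost strong Skolem
property. We also determine the primes of \(\Int(D)\) above \(\m\), and
show that for unibranched \(D\) the property is restored when values
are replaced by Taylor expansions of bounded order.
\end{abstract}

\maketitle

\section{Introduction}

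Let \(D\) be a domain, not a field, with quotient field \(K\). For a
nonempty subset \(E\subseteq D\) and an ideal \(I\subseteq D\), write
\[
 \Int(E,I)=\{f\in K[X]:f(E)\subseteq I\},\qquad \Int(D)=\Int(D,D).
\]
An ideal \(\fA\) of the ring \(\Int(E,D)\) is \emph{unitary} if it
contains a nonzero constant. Its \emph{value ideals} are
\(\fA(x)=\{f(x):f\in\fA\}\), and its \emph{Skolem closure} is
\[
 \fA^*=\{g\in\Int(E,D):g(x)\in\fA(x)\text{ for all }x\in E\}.
\]
The ring has the \emph{strong Skolem property} if \(\fA^*=\fA\) for
every finitely generated ideal. It has the \emph{almost strong Skolem
property} (AS) if this holds for every finitely generated unitary
ideal. Equivalently, AS says that two finitely generated unitary ideals
with the same value ideals coincide.

For Noetherian \(D\), deciding whether \(\Int(D)\) has AS comes down to
the case where \(D\) is local and one-dimensional, with finite residue
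field. Such a domain is \emph{analytically irreducible} (AI) if its
completion \(\hD\) is a domain, and \emph{unibranched} (UB) if its
integral closure is local. Table~\ref{tab:status} compares the three
conditions.

\begin{table}[H]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{0.82\textwidth}{@{}lX@{}}
\toprule
Implication & Status\\
\midrule
\(\mathrm{AI}\Rightarrow\mathrm{AS}\)
& Known, from the Stone--Weierstrass theorem \cite[Chapter~VII]{CC}.\\
\(\mathrm{AS}\Rightarrow\mathrm{UB}\)
& Known \cite[Chapter~VII]{CC}.\\
\(\mathrm{UB}\nRightarrow\mathrm{AS}\)
& New; see Example~\ref{ex:schmidt}.\\
\(\mathrm{AS}\Rightarrow\mathrm{AI}\)
& New; see Theorem~\ref{thm:local}.\\
\bottomrule
\end{tabularx}
\caption{One-dimensional Noetherian local domains with finite residue
field.}
\label{tab:status}
\end{table}

The subject began with Skolem's theorem that a finitely generated ideal
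of \(\Int(\mathbb Z)\) is the unit ideal when all its value ideals are
\cite{Skolem}. The strong property was studied by Brizolis for Dedekind
domains \cite{Brizolis}, and by Chabert, Chapman and Smith for subsets
\cite{CCS}. The theory developed by Cahen and Chabert places AS between
AI and UB, and leaves open what happens for a unibranched domain whose
completion has nilpotent elements \cite[Chapter~VII]{CC}; see also the
problem collections \cite{CC2006,CFFG}. We know of no later work
deciding this question.

Our method comes from the recent separation of weak and almost
polynomial completeness by Tran and Nguyen \cite{TN}. Over a pullback
\(\F_2+\pi V\), they bound the denominators of the derivatives of all
integer-valued polynomials. They then violate a bound derived from this
one by using \(X^2+X\), whose values lie in the maximal ideal although
its derivative is a unit. Their bound comes from the infinite residue
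field of \(V\), and their domain is not Noetherian. Here a bound of the
same kind comes from the completion: if \(\xi\in\hD\) and \(\xi^2=0\),
then
\[
 f'(x)\,\xi=f(x+\xi)-f(x)\in\hD\qquad(f\in\Int(D),\ x\in D).
\]
Nakayama's lemma selects an \(f\) for which this bound is tight. If
\(q=|D/\m|\), then \(f^q-f\) has its values in \(\m\), but its
derivative is too large for it to lie in \(\m\Int(D)\).

\begin{theorem}\label{thm:main}
Let \(D\) be a Noetherian domain that is not a field. Then \(\Int(D)\)
has the almost strong Skolem property if and only if, for every maximal
ideal \(\m\), the field \(D/\m\) is finite and the completion of
\(D_\m\) is a one-dimensional domain. If the condition fails at \(\m\),
then one of the ideals
\[
 \m\Int(D),\qquad \m\Int(D)+X^2\Int(D)
\]
differs from its Skolem closure.
\end{theorem}

Corollary~\ref{cor:strong} deduces the classification for the strong
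Skolem property. In the local case we can also say what the weaker
condition UB means for the ideals of \(\Int(D)\).

\begin{theorem}\label{thm:local}
Let \((D,\m)\) be a one-dimensional Noetherian local domain with finite
residue field, and let \(\z\) be the ideal of \(\hD\) generated by the
zero-divisors.
\begin{enumerate}
\item \(D\) is analytically irreducible \(\iff\) \(\Int(D)\) has AS
\(\iff\) \(\Int(D,\m)=\m\Int(D)\).
\item \(D\) is unibranched \(\iff\) the ideal \(\Int(D,\m)\) is
finitely generated \(\iff\) there is an integer \(n\) such that every
finitely generated ideal of \(\Int(D)\) has \(n\) generators.
\item The primes of \(\Int(D)\) above \(\m\) are the ideals
\(\fM_x=\{f:f(x)\in\m\hD\}\), \(x\in\hD\), and
\[
 \fM_x=\fM_y\iff x-y\in\z .
\]
\end{enumerate}
\end{theorem}

A bound as in (ii) was known for analytically irreducible domains
\cite[Chapter~VIII]{CC}. In (iii), it was known that the primes are the
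\(\fM_x\), which of them coincide when \(D\) is unibranched, and that
there are finitely many otherwise; see \cite{GHL} and
\cite[Chapter~V]{CC}. Our addition is the exact criterion for equality
when there are several branches. The proof of (ii) rests on a
description of all the rings \(\Int(D)/a\Int(D)\) for unibranched \(D\)
(Theorem~\ref{thm:jets}). We also extend (i) to arbitrary subsets of
\(D\) (Theorem~\ref{thm:subsets}).

\section{The completion and a derivative lemma}\label{sec:completion}

Until the proof of Theorem~\ref{thm:main}, and unless stated otherwise,
\((D,\m)\) is as in Theorem~\ref{thm:local}. Fix \(0\ne\pi\in\m\), so
that \(K=D[1/\pi]\), and put
\[
 k=D/\m,\qquad R=\Int(D),\qquad \hm=\m\hD,\qquad Q=\hD[1/\pi].
\]
By flatness, \(\pi\) is not a zero-divisor of \(\hD\), so
\(\hD\subseteq Q\). We give \(Q\) the topology in which the sets
\(\pi^j\hD\) form a basis of neighborhoods of \(0\). Since \(k\) is
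finite, \(\hD\) is compact. For a compact space \(Z\) and a finite ring
\(F\), the ring of locally constant maps \(Z\to F\) is denoted by
\(C(Z,F)\).

Let \(\p_1,\ldots,\p_s\) be the minimal primes of \(\hD\). We use two
standard facts. First, \(s\) is the number of maximal ideals of the
integral closure of \(D\) \cite{Katz}, so \(D\) is unibranched exactly
when \(s=1\). Second, the integral closure \(V_i\) of \(\hD/\p_i\) in
its quotient field \(L_i\) is a complete discrete valuation domain
\cite[\S32]{Nagata}.

\begin{lemma}\label{lem:basic}
Let \(0\ne a\in D\).
\begin{enumerate}
\item The ring \(Q\) is Artinian, with maximal ideals \(\p_iQ\) and
residue fields \(L_i\), and \(\p_iQ\cap\hD=\p_i\). The set of
zero-divisors of \(\hD\) is \(\bigcup_i\p_i\), and \(\z=\sum_i\p_i\).
\item One has \(K\cap a\hD=aD\) and \(Q=K+a\hD\).
\item If \(P\in Q[X]\) and \(\pi^cP\in\hD[X]\), then
\(P(\hD)\subseteq\pi^{-c}\hD\), and \(P(x)-P(y)\in a\hD\) for all
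\(x,y\in\hD\) with \(x-y\in\pi^ca\hD\).
\end{enumerate}
\end{lemma}

\begin{proof}
The primes of \(\hD\) are \(\hm\) and the \(\p_i\). The element \(\pi\)
lies in \(\hm\) and is not a zero-divisor. Hence \(\hm\) is not an
associated prime, and the primes that survive in \(Q\) are the
\(\p_i\). This gives (i). The first equality in (ii) follows from
faithful flatness, and the second from \(\hD=D+\pi^ja\hD\) for all
\(j\). For (iii), note that \(x-y\) divides \(\pi^c(P(x)-P(y))\) in
\(\hD\).
\end{proof}

The next lemma plays the role of the derivative lemma in
\cite[Lemma~2.3]{TN}.

\begin{lemma}[Derivative lemma]\label{lem:derivative}
Let \(E\subseteq D\) be nonempty, let \(Y\) be its closure in \(\hD\),
and let \(f\in\Int(E,D)\). Then \(f(Y)\subseteq\hD\). If \(x,y\in Y\)
and \(x-y\in\p_i\), then
\[
 f(x)-f(y)\in\p_i\subseteq\hm .
\]
If moreover \((x-y)^2=0\), this difference equals \(f'(y)(x-y)\).
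\end{lemma}

\begin{proof}
The map \(f\colon\hD\to Q\) is continuous and \(\hD\) is closed in
\(Q\), so \(f(Y)\subseteq\hD\). Therefore
\[
 f(x)-f(y)\in(x-y)Q\cap\hD\subseteq\p_iQ\cap\hD=\p_i .
\]
The last assertion is Taylor's formula in \(Q\).
\end{proof}

In particular, suppose that \(0\ne\xi\in\hD\) and \(\xi^2=0\). All the
derivatives \(f'(y)\), for \(f\in R\) and \(y\in D\), then lie in
\(\{c\in K:c\xi\in\hD\}\). This is a proper \(D\)-submodule of \(K\),
because \(\bigcap_j\pi^j\hD=0\).

\section{The separating polynomial}\label{sec:separation}

We state the obstruction for an arbitrary domain, since it will also be
used in higher dimension.

\begin{proposition}\label{prop:separation}
Let \(D\) be any domain, \(\m\) a maximal ideal of finite index \(q\),
and \(E\) a nonempty subset of \(D\). Let \((S,\n)\) be a Noetherian
local \(D\)-algebra, torsion-free over \(D\), with \(\m S\subseteq\n\).
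Suppose that there are distinct \(x,y\in S\) such that, computing in
\(S\otimes_DK\),
\[
 f(x),f(y)\in S\quad\text{and}\quad f(x)-f(y)\in\n
 \qquad\text{for all }f\in\Int(E,D).
\]
Then there is \(f\in\Int(E,D)\) with
\[
 f^q-f\in\Int(E,\m)\setminus\m\Int(E,D).
\]
\end{proposition}

\begin{proof}
Put \(\delta(f)=f(x)-f(y)\), and let \(J\) be the ideal of \(S\)
generated by all \(\delta(f)\), \(f\in\Int(E,D)\). The map \(\delta\)
is \(D\)-linear, so
\begin{equation}\label{eq:invariant}
 \delta(h)\in\m J\qquad\text{for all }h\in\m\Int(E,D).
\end{equation}
Since \(\delta(X)=x-y\ne0\), Nakayama's lemma gives \(J\ne\m J\).
Choose \(f\in\Int(E,D)\) with \(\delta(f)\notin\m J\).

The polynomial \(g=f^q-f\) maps \(E\) into \(\m\), because \(D/\m\) has
\(q\) elements. With \(u=f(x)\) and \(v=f(y)\), we have
\[
 \delta(g)=\delta(f)\Bigl(\sum_{i=0}^{q-1}u^iv^{q-1-i}-1\Bigr).
\]
As \(u\equiv v\pmod\n\) and the integer \(q\) lies in \(\m\), the
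second factor is congruent to \(qu^{q-1}-1\equiv-1\) modulo \(\n\). It
is thus a unit, and \(\delta(g)\notin\m J\). By \eqref{eq:invariant},
\(g\notin\m\Int(E,D)\).
\end{proof}

Every value ideal of \(\m\Int(E,D)\) equals \(\m\), so
\begin{equation}\label{eq:closure}
 (\m\Int(E,D))^*=\Int(E,\m).
\end{equation}
When \(\m\) is nonzero and finitely generated, the conclusion of
Proposition~\ref{prop:separation} therefore contradicts AS.

\begin{example}\label{ex:schmidt}
We use a classical construction going back to F.~K.~Schmidt. Let
\(O=\F_2[[t]]\), choose \(w\in tO\) transcendental over \(\F_2(t)\),
and put
\[
 V_0=O\cap\F_2(t,w^2),\qquad D=V_0[w]\cong V_0[W]/(W^2-w^2).
\]
The ring \(V_0\) is a discrete valuation domain with completion \(O\).
Hence \(D\) is a one-dimensional Noetherian local domain with
\(\m=(t,w)\) and residue field \(\F_2\), and
\[
 \hD=O[W]/(W-w)^2=O\oplus O\varepsilon,\qquad
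 \varepsilon=W-w,\quad\varepsilon^2=0.
\]
So \(D\) is unibranched. Reduction modulo \(\varepsilon\) restricts to
the inclusion \(K\subseteq\F_2((t))\). By Lemma~\ref{lem:derivative},
\(f'(0)\varepsilon\in O\varepsilon\), that is, \(f'(0)\in O\), for all
\(f\in\Int(D)\). Every \(h\in\m\Int(D)\) thus has \(h'(0)\in tO\). The
polynomial \(X^2+X\) has derivative \(1\), so the ideals
\[
 (t,w)\qquad\text{and}\qquad(t,w,X^2+X)
\]
of \(\Int(D)\) are distinct. All value ideals of both are equal to
\(\m\).
\end{example}

\section{Patching along the branches}\label{sec:patching}

We next show that zero-divisors are the only obstacle to approximation
by polynomials. We use Kaplansky's theorem \cite{Kaplansky}: if \(L\)
is a field with a rank-one valuation, then every continuous map from a
compact subset of \(L\) to \(L\) is a uniform limit of polynomials.

\begin{lemma}[Patching lemma]\label{lem:patch}
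Let a compact set \(Y\subseteq\hD\) be partitioned into relatively open
sets \(U_1,\ldots,U_l\). Assume that \(x-y\) is not a zero-divisor
whenever \(x\) and \(y\) lie in different parts. Given
\(P_1,\ldots,P_l\in Q[X]\) and \(0\ne a\in D\), there is \(h\in K[X]\)
such that
\[
 h(x)\equiv P_\nu(x)\pmod{a\hD}\qquad(x\in U_\nu,\ 1\le\nu\le l).
\]
\end{lemma}

\begin{proof}
Fix one part \(U\), with characteristic function \(\chi\) on \(Y\), and
an integer \(b\ge1\). We first find \(e\in Q[X]\) with
\(e\equiv\chi\pmod{\pi^b\hD}\) on \(Y\).

Let \(\rho_i\colon Q\to L_i\) be the residue maps. They are continuous,
and together they map \(Q\) onto \(\prod_iL_i\) with nilpotent kernel.
It follows that the integral closure of \(\hD\) in \(Q\) is the
preimage \(\widetilde D\) of \(\prod_iV_i\). Its Jacobson radical
\(\rad\widetilde D\) is the preimage of the product of the maximal
ideals of the \(V_i\).

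By hypothesis, the compact sets \(\rho_i(U)\) and
\(\rho_i(Y\setminus U)\) are disjoint. Apply Kaplansky's theorem to the
characteristic function of \(\rho_i(U)\) on \(\rho_i(Y)\), for each
\(i\), and lift the coefficients simultaneously to \(Q\). This gives
\(P\in Q[X]\) with
\[
 P(x)-\chi(x)\in\rad\widetilde D\qquad(x\in Y).
\]
By Lemma~\ref{lem:basic}(iii), the \(\hD\)-module spanned by \(P(Y)\)
is finitely generated. The elements of \(P(Y)\) are integral over
\(\hD\), so the algebra \(T=\hD[P(Y)]\) is a finite \(\hD\)-module.
Choose \(c\) with \(\pi^cT\subseteq\hD\). By lying over for
\(T\subseteq\widetilde D\), we have \(P(x)-\chi(x)\in\rad T\) for
\(x\in Y\). The ring \(T/\pi^{b+c}T\) is finite, so a power of
\(\rad T\) lies in \(\pi^{b+c}T\subseteq\pi^b\hD\).

Now use the usual polynomial for lifting idempotents,
\[
 \psi(X)=X^2(3-2X),\qquad 1-\psi(X)=(1-X)^2(1+2X).
\]
Its \(j\)-th iterate satisfies
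\(\psi^{\circ j}(P(x))-\chi(x)\in(\rad T)^{2^j}\) for all \(x\in Y\).
Thus \(e=\psi^{\circ j}(P)\) has the required property for large \(j\).

Choose \(b\) with \(\pi^bP_\nu(Y)\subseteq a\hD\) for all \(\nu\), and
let \(e_\nu\) be the polynomial just constructed for \(U_\nu\). Then
\(\sum_\nu e_\nu P_\nu\) satisfies the stated congruences. By
Lemma~\ref{lem:basic}(ii), its coefficients can be moved into \(K\) by
adding elements of \(a\hD\). This does not change its values on \(Y\)
modulo \(a\hD\).
\end{proof}

\begin{theorem}\label{thm:subsets}
Let \(E\) be a nonempty subset of \(D\), with closure \(Y\) in \(\hD\).
The following are equivalent.
\begin{enumerate}
\item \(\Int(E,D)\) has the almost strong Skolem property.
\item \(\Int(E,\m)=\m\Int(E,D)\).
\item No difference of two distinct points of \(Y\) is a zero-divisor
of \(\hD\).
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:closure}, (i) implies (ii). If (iii) fails for
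\(x,y\in Y\), then Lemma~\ref{lem:derivative} verifies the hypothesis
of Proposition~\ref{prop:separation} with \(S=\hD\), and (ii) fails.

Assume (iii). We follow the classical deduction of AS from
approximation \cite[Chapter~VII]{CC}. Let \(\fA=(f_1,\ldots,f_t)\)
contain \(0\ne a\in D\), and let \(g\in\fA^*\). Partition \(Y\) into
finitely many nonempty relatively open sets \(U_\nu\) on which \(g\)
and all the \(f_i\) are constant modulo \(a\hD\). Choose
\(x_\nu\in E\cap U_\nu\) and write
\[
 g(x_\nu)=\sum_ic_{i\nu}f_i(x_\nu),\qquad c_{i\nu}\in D.
\]
Lemma~\ref{lem:patch} gives \(h_i\in K[X]\) with
\(h_i\equiv c_{i\nu}\pmod{a\hD}\) on \(U_\nu\). Since
\(K\cap a\hD=aD\), we get \(h_i\in\Int(E,D)\) and
\(g-\sum_ih_if_i\in a\Int(E,D)\). Hence \(g\in\fA\).
\end{proof}

\begin{proposition}\label{prop:fibre}
Evaluation modulo \(\hm\) induces an isomorphism
\[
 R/\Int(D,\m)\cong C(\hD/\z,k).
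\]
Every element of \(\Int(D,\m)\) has a power in \(\pi R\).
\end{proposition}

\begin{proof}
Each \(f\in R\) defines a locally constant map \(\hD\to k\), which
vanishes exactly when \(f\in\Int(D,\m)\). By
Lemma~\ref{lem:derivative}, this map is invariant under translation by
every \(\p_i\), and hence by their sum \(\z\). Conversely, the fibers
of a locally constant map \(\hD\to k\) that factors through \(\hD/\z\)
satisfy the hypothesis of Lemma~\ref{lem:patch}. Applying that lemma
with \(a=\pi\), and with constants \(P_\nu\in D\) lifting the values,
shows that the map comes from an element of \(R\).

For the last assertion, choose \(j\) with \(\m^j\subseteq\pi D\). Then
\(f^j/\pi\in R\) for every \(f\in\Int(D,\m)\).
\end{proof}

\section{Taylor expansions along the nilradical}\label{sec:jets}

In this section \(D\) is unibranched. Thus \(\z\) is the nilradical
\(N\) of \(\hD\), and it is the set of all zero-divisors. Choose \(r\)
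with \(N^r=0\), and put \(Z=\hD/N\). Define
\[
 B=\{b\colon N\to\hD:\ b\text{ is induced by a polynomial in }Q[X]\}.
\]
This is a \(\hD\)-algebra under pointwise operations. If
\(0\ne a\in D\) and \(b\in B\) has its values in \(a\hD\), then
\(b/a\in B\). For \(x\in\hD\), we have a \(D\)-algebra homomorphism
\[
 \tau_x\colon R\longrightarrow B,\qquad
 \tau_x(f)(\xi)=f(x+\xi)=\sum_{i<r}f^{[i]}(x)\,\xi^i,
\]
where \(f^{[i]}\) is the \(i\)-th Hasse derivative. By
Lemma~\ref{lem:basic}(iii), the class of \(\tau_x(f)\) modulo \(aB\) is
a locally constant function of \(x\).

\begin{lemma}\label{lem:B}
The ring \(B\) is finite over \(\hD\) and local, with maximal ideal
\(\m_B=\{b:b(0)\in\hm\}\). Let \(\ell\) be the length of the
\(B\)-module \(B/\pi B\). Every ideal of \(B\) that contains a nonzero
element of \(D\) has \(\ell\) generators.
\end{lemma}

\begin{proof}
The \(Q\)-module of polynomial maps \(N\to Q\) is spanned by
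\(1,\xi,\ldots,\xi^{r-1}\), so it has finite length. Evaluation at
suitable points \(\xi_1,\ldots,\xi_t\in N\) is therefore injective on
it. This embeds \(B\) in \(\hD^{\,t}\), proving finiteness. The kernel
of the surjection \(B\to\hD\), \(b\mapsto b(0)\), consists of maps with
values in \(NQ\cap\hD=N\). It is nilpotent, so \(B\) is local with the
stated maximal ideal.

If an ideal \(I\) contains a nonzero element of \(D\), then \(B/I\) is
finite. Multiplication by \(\pi\) is injective on \(B\), so
\(\pi B/\pi I\cong B/I\). Computing the length of \(B/\pi I\) in two
ways shows that \(I/\pi I\) has length \(\ell\). Now apply Nakayama's
lemma.
\end{proof}

A quotient map of profinite groups has a continuous set-theoretic
section \cite[Chapter~I, \S1.2]{Serre}. Fix such a section
\(\sigma\colon Z\to\hD\).

\begin{theorem}\label{thm:jets}
For every nonzero \(a\in\m\), the map
\(f\mapsto\bigl(z\mapsto\tau_{\sigma(z)}(f)\bigr)\) induces an
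isomorphism
\[
 \Int(D)/a\Int(D)\cong C(Z,B/aB).
\]
\end{theorem}

\begin{proof}
Every point of \(\hD\) has the form \(\sigma(z)+\xi\) with \(z\in Z\)
and \(\xi\in N\). So \(f\) maps to zero exactly when
\(f(\hD)\subseteq a\hD\), that is, when \(f\in aR\).

Let \(\varphi\in C(Z,B/aB)\). For each of its finitely many values
\(\beta\), choose \(P_\beta\in Q[X]\) inducing a lift of \(\beta\) to
\(B\). By Lemma~\ref{lem:basic}(iii), there is an open ideal \(I\) of
\(\hD\) such that every \(P_\beta\) is constant modulo \(a\hD\) on each
coset of \(I\) in \(\hD\). Partition \(Z\) into finitely many nonempty
open sets \(Z_\nu\) on which both \(\varphi\) and \(\sigma\bmod I\) are
constant, and choose \(z_\nu\in Z_\nu\).

The preimages \(U_\nu\subseteq\hD\) of the \(Z_\nu\) satisfy the
hypothesis of Lemma~\ref{lem:patch}. We obtain \(h\in K[X]\) that
agrees with \(P_{\varphi(z_\nu)}(X-\sigma(z_\nu))\) modulo \(a\hD\) on
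\(U_\nu\). For \(z\in Z_\nu\) and \(\xi\in N\), this gives
\[
 h(\sigma(z)+\xi)
 \equiv P_{\varphi(z)}\bigl(\sigma(z)-\sigma(z_\nu)+\xi\bigr)
 \equiv P_{\varphi(z)}(\xi)\pmod{a\hD}.
\]
The right side lies in \(\hD\). Hence \(h\in R\), and the image of
\(h\) is \(\varphi\).
\end{proof}

We need one elementary observation, valid for any domain \(D\). Let
\(\fA=(f_1,\ldots,f_t)\) be a nonzero ideal of \(\Int(D)\). Choose a
greatest common divisor \(h\) of the \(f_i\) in \(K[X]\), scaled so
that all \(f_i/h\) lie in \(D[X]\). Clearing denominators in a B\'ezout
identity shows that
\begin{equation}\label{eq:unitary}
 \fA=h\,\fC,\qquad\text{where }\fC=(f_1/h,\ldots,f_t/h)
 \text{ is unitary}.
\end{equation}

\begin{corollary}\label{cor:jets}
Let \(D\) be unibranched.
\begin{enumerate}
\item If \(\fA\subseteq R\) is a finitely generated unitary ideal and
\(g\in R\), then
\[
 g\in\fA\iff\tau_x(g)\in\tau_x(\fA)B\quad\text{for all }x\in D.
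\]
\item Every finitely generated ideal of \(R\) has \(\ell+1\)
generators.
\item The ideal \(\Int(D,\m)\) is finitely generated.
\end{enumerate}
\end{corollary}

\begin{proof}
Let \(\fA\) be finitely generated and unitary, and choose
\(0\ne a\in\fA\cap\m\). Finitely many elements of \(C(Z,B/aB)\) are
simultaneously constant on the parts of a finite open partition of
\(Z\). Consequently, membership in a finitely generated ideal of this
ring can be tested pointwise. For the same reason, and by
Lemma~\ref{lem:B}, each such ideal has \(\ell\) generators.

The condition on \(x\) in (i) depends only on classes modulo \(aB\), so
it is locally constant on \(\hD\). If it holds on the dense subset
\(D\), it holds at every \(\sigma(z)\), and Theorem~\ref{thm:jets}
gives \(g\in\fA\). The converse is clear.

The same theorem shows that \(\fA/aR\) has \(\ell\) generators. This
proves (ii) for unitary ideals, and \eqref{eq:unitary} gives the
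general case. Finally, with \(a=\pi\), the ideal \(\Int(D,\m)/\pi R\)
corresponds to the ideal of maps with values in \(\m_B/\pi B\). That
ideal is generated by finitely many constant maps, which proves (iii).
\end{proof}

In Example~\ref{ex:schmidt}, the element \(\tau_x(f)\) records exactly
the pair \((f(x),f'(x))\). There, the first derivative supplies all the
information that the values miss.

\section{The classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (i) is Theorem~\ref{thm:subsets} for \(E=D\), whose closure is
\(\hD\). By Proposition~\ref{prop:fibre}, the primes of \(R\) above
\(\m\) all contain \(\Int(D,\m)\), and they correspond to the primes of
\(C(\hD/\z,k)\). These are the kernels of evaluation at the points of
the profinite space \(\hD/\z\), and distinct points have distinct
kernels. This proves (iii).

If \(D\) is unibranched, the other two conditions in (ii) hold by
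Corollary~\ref{cor:jets}. Suppose that it is not. Then \(\z\) contains
two distinct minimal primes, so it is \(\hm\)-primary and \(\hD/\z\) is
finite. In particular, \(\z\cap D\) is a nonzero ideal of \(D\), hence
an infinite set. Given \(t\ge1\), choose distinct
\(x_1,\ldots,x_t\in\z\cap D\). By (iii), all the \(\fM_{x_i}\) equal
\(\fM=\fM_0\), and \(R/\fM=k\). Choose \(0\ne d\in D\) such that the
polynomials
\[
 g_i=d\prod_{j\ne i}\frac{X-x_j}{x_i-x_j}\qquad(1\le i\le t)
\]
lie in \(D[X]\), and let \(\fA=(g_1,\ldots,g_t)\). If
\(\sum_ic_ig_i\in\fM\fA\) with \(c_i\in D\), evaluation at \(x_j\)
gives \(c_jd\in\m d\), so \(c_j\in\m\). Therefore
\begin{equation}\label{eq:many}
 \dim_k\fA/\fM\fA=t,
\end{equation}
and there is no uniform bound on the number of generators.

Assume that \(\Int(D,\m)\) is finitely generated. By
Proposition~\ref{prop:fibre}, it has finite index in \(R\), and one of
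its powers lies in \(\pi R\). Thus \(R/\pi R\) is finite. The ideal
\(\fA\) contains \(\sum_ig_i=d\), and hence a power of \(\pi\), so
\(R/\fA\) is finite too. Computing the index of \(\pi\fA\) in \(R\) in
two ways gives \(|\fA/\pi\fA|=|R/\pi R|\). Since
\(\pi\fA\subseteq\fM\fA\), this contradicts \eqref{eq:many} for large
\(t\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let \(D\) be any Noetherian domain that is not a field, and put
\(R=\Int(D)\). If \(\p\) is a prime with \(D/\p\) infinite, Lagrange
interpolation at points that are distinct modulo \(\p\) shows that
\begin{equation}\label{eq:infinite}
 R\subseteq D_\p[X].
\end{equation}
Suppose that the condition of the theorem fails at \(\m\). There are
three cases.

First, let \(D/\m\) be infinite, and put \(\fA=\m R+X^2R\). The value
ideal \(\fA(x)\) is \(\m\) for \(x\in\m\) and \(D\) otherwise, so
\(X\in\fA^*\). By \eqref{eq:infinite}, every \(h\in\fA\) satisfies
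\(h'(0)\in\m D_\m\). Hence \(X\notin\fA\).

Second, let \(D/\m\) be finite and \(\dim D_\m\ge2\). Choose a prime
\(0\ne\p\subsetneq\m\) and an element \(0\ne x\in\p\). The domain
\(D/\p\) is not a field, so it is infinite. By \eqref{eq:infinite},
\[
 f(x)-f(0)\in\p D_\p\cap D=\p\qquad(f\in R).
\]
Proposition~\ref{prop:separation}, with \(S=D_\m\) and \(y=0\), and
\eqref{eq:closure} give \((\m R)^*\ne\m R\).

Third, let \(D/\m\) be finite and \(\dim D_\m=1\), and let the
completion \(S\) of \(D_\m\) contain a nonzero zero-divisor \(x\). The
subset \(D\) of \(D_\m\) is dense in \(S\). By
Lemma~\ref{lem:derivative} for this subset, \(f(x)\in S\) and
\(f(x)-f(0)\in\m S\) for all \(f\in R\).
Proposition~\ref{prop:separation} again gives \((\m R)^*\ne\m R\).

Conversely, suppose that the condition holds at every \(\m\). We have
\[
 \{f\in K[X]:f(D)\subseteq D_\m\}=R_\m .
\]
Indeed, the values of such an \(f\) lie in the \(D\)-module spanned by
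its coefficients. They therefore span a finitely generated \(D\)-module
and have a common denominator outside \(\m\). The other inclusion is
clear. Let \(\fA\subseteq R\) be finitely generated and unitary, and
let \(g\in\fA^*\). Theorem~\ref{thm:subsets}, applied to the subset
\(D\) of \(D_\m\), gives \(g\in\fA R_\m\). As this holds for every
\(\m\), we conclude that \(g\in\fA\).
\end{proof}

Recall that \(D\) is a \emph{\(d\)-ring} if every element of \(K(X)\)
that takes values in \(D\) at all but finitely many points of \(D\) is
a polynomial. The passage from AS to the strong property through this
condition is standard \cite[Chapter~VII]{CC}; we give the short
argument.

\begin{corollary}\label{cor:strong}
Let \(D\) be a Noetherian domain that is not a field. Then \(\Int(D)\)
has the strong Skolem property if and only if \(D\) is a
one-dimensional \(d\)-ring with finite residue fields whose
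localizations at maximal ideals are analytically irreducible.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that the strong property
holds exactly when AS holds and \(D\) is a \(d\)-ring.

Assume the strong property, which contains AS. Let \(g,h\in D[X]\),
\(h\ne0\), be such that \(g(x)/h(x)\) is defined and lies in \(D\) for
all \(x\in D\) outside a finite set. Choose \(0\ne P\in D[X]\)
vanishing on that set. Then \(Pg\in(PhR)^*=PhR\), so \(g/h\in R\).

Conversely, assume that AS holds and that \(D\) is a \(d\)-ring. The
zero ideal is Skolem closed because \(D\) is infinite. Write a nonzero
finitely generated ideal as \(\fA=h\fC\), as in \eqref{eq:unitary}, and
let \(g\in\fA^*\). Then \(u=g/h\) satisfies \(u(y)\in\fC(y)\) for all
\(y\in D\) with \(h(y)\ne0\), so \(u\in K[X]\). Choose nonzero
\(a\in\fC\cap D\) and \(c\in D\) with \(cu\in D[X]\). For any
\(x\in D\), the infinite set \(x+acD\) contains some \(y\) with
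\(h(y)\ne0\). The values at \(x\) and \(y\) of \(u\), and of each
generator \(f_i/h\) of \(\fC\), are congruent modulo \(aD\). Hence
\(u(x)\in\fC(y)=\fC(x)\). It follows that \(u\in\fC^*=\fC\) and
\(g\in\fA\).
\end{proof}

\begin{remark}[Scope of the classification]
The Noetherian hypothesis in Theorem~\ref{thm:main} cannot be removed.
Let \(D=\mathbb Q[T_1,T_2,\ldots]\). Its residue fields are infinite,
so \(\Int(D)=D[X]\). Suppose that \(g\in(f_1,\ldots,f_t)^*\), and
choose \(j\) such that \(g\) and the \(f_i\) involve only
\(T_1,\ldots,T_j\) and \(X\). There is a relation
\(g(T_{j+1})=\sum_ic_if_i(T_{j+1})\) in \(D\). Substituting \(X\) for
\(T_{j+1}\), and \(0\) for all later variables, gives
\(g\in(f_1,\ldots,f_t)\). So this infinite-dimensional domain has the
strong Skolem property. We do not attempt a classification of the
non-Noetherian examples.
\end{remark}

\end{document}
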